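\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}

\title{Symmetry, Markov and Mixing Properties of Periodic Gibbs Measures on Weighted Hom-Shifts in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Give each edge of $\Z^d$ the weight $\lambda(a,b)$, where $a,b$ are the symbols at its ends and $\lambda$ is a symmetric matrix with positive entries. We prove, for every $\lambda$ and every $d\geq 2$, that a periodic Gibbs measure is determined by its marginal on a single hyperplane. Consequently it is invariant under all parity-preserving automorphisms of $\Z^d$, it is reflection positive, and its layers form a Markov chain. Further, every ergodic Gibbs measure is the average of at most two extremal ones. The same results hold for the hard square shift in all dimensions.
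\end{abstract}

\maketitle

\section{Introduction}

Let $\HH$ be a finite undirected graph. The hom-shift $X^d_\HH$ is the space of graph homomorphisms from $\Z^d$ to $\HH$. Chandgotia and Marcus \cite{CM} studied its mixing properties by reading a configuration as a walk on a graph $\HH^d_{walk}$, whose vertices are the possible $(d-1)$-dimensional layers. One of their motivations was to understand the measures of maximal entropy. They conjectured that for $d=2$ the layers of an ergodic measure of maximal entropy form a Markov chain \cite[Subsection 6.6]{CM}.

This is an instance of an old problem. A Gibbs measure is Markov across the boundary of every finite set, and one asks whether it is Markov across a hyperplane as well. Such \emph{global Markov properties} hold under Dobrushin's uniqueness condition \cite{AHO,Fo} and for the largest and smallest states of attractive systems \cite{Fo,Gol}. They can fail for extremal Gibbs measures \cite{Isr,Kes}; see \cite{ELP} for a survey. A companion problem is to decide which lattice symmetries an equilibrium state can break. Antiferromagnets distinguish the even sites from the odd ones. Can an isotropic nearest neighbour interaction produce a longer period, a preferred direction, or quasiperiodic order?

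In this paper we settle both problems for periodic measures at positive temperature, in every dimension. Let $\A$ be a finite alphabet and $\lambda:\A\times\A\to[0,\infty)$ a symmetric matrix of edge weights. A measure is \emph{periodic} if it is invariant under a finite index subgroup of $\Z^d$. A \emph{mirror} is a set of sites of the form $\{z_i=k\}$ or $\{z_i\pm z_j=k\}$, where $k\in\Z$ and $i\neq j$.

\begin{thm}\label{thm:main}
Let $d\geq 2$. Suppose that all entries of $\lambda$ are positive, or that $\lambda$ defines the hard-core model with some activity. Let $\mu$ be a periodic Gibbs measure.
\begin{enumerate}
\item If a periodic Gibbs measure has the same marginal as $\mu$ on some mirror, then it equals $\mu$.
\item $\mu$ is invariant under every parity-preserving automorphism of $\Z^d$.
\item The two sides of any mirror are conditionally independent given the mirror, and $\mu$ is reflection positive with respect to it.
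\item Every tail event is invariant under even translations, up to a null set. In particular, if $\mu$ is shift-invariant and ergodic, then it is the average of an extremal Gibbs measure and its translate by a unit vector.
\end{enumerate}
\end{thm}

We assume no monotonicity, no symmetry among the symbols and no bound on the temperature. The theorem covers, for example, the ferromagnetic and antiferromagnetic Potts models and the clock, Blume--Capel and Ashkin--Teller models, with arbitrary external fields, including at their transition points. It shows that parity is the only spatial order which a periodic Gibbs measure of such a model can have.

Conclusions of this kind have been obtained from a classification of the phases. For the Ising model this is due to Bodineau \cite{Bod} and Raoufi \cite{Rao}. Peled and Spinka \cite{PS} classified the periodic states of maximal pressure in sufficiently high dimension, for systems whose dominant patterns are all equivalent. Reflection positivity is classical for limits of measures on tori \cite{FILS,Bis}, and Hadas and Peled \cite{HP} extended the chessboard estimate to periodic Gibbs measures. Such measures need not be limits of torus measures, so the classical theory does not give (2) or (3) for them.

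Here is the idea. Two phases with the same marginal on a hyperplane can be stacked in any order at no cost in pressure. For anisotropic weights in dimension three this really happens (Subsection \ref{sub:necessary}), so the diagonal mirrors have to play a part. We consider observables which cut some edges and attach prescribed symbols to the loose ends. If all the cut edges lie between two neighbouring hyperplanes, the expectation can be computed from either hyperplane, and so it is conserved from layer to layer. A diagonal fold turns conservation in one direction into conservation in all directions. We then enlarge the class of conserved observables one face at a time, until they can be supported on all but one of the faces of a box. A linear algebra argument shows that such an open box determines its interior.

Several ingredients are borrowed. Replacing a measure by a Markov chain without losing pressure appears in \cite{Kui,GKS} and in \cite{CM}. Conlon and Lee \cite{CL} used the Cauchy--Schwarz inequality across all the mirrors of a reflection group. The recovery of a short path from long ones in Lemma \ref{lem:criteria} is in the spirit of the connectors of Lov\'asz and Szegedy \cite{LS}.

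Let us summarise. Sections \ref{sec:def}--\ref{sec:rigid} develop tools which allow hard constraints. Section \ref{sec:positive} proves Part (1) for positive weights, and Section \ref{sec:markov} deduces Parts (2)--(4) from Part (1). Section \ref{sec:hard} treats the hard-core model, and also every hom-shift with countably many ergodic measures of maximal entropy. For these hom-shifts we obtain the conjecture of \cite{CM} in all dimensions. We do not prove it for an arbitrary graph $\HH$; the obstacle is described in Section \ref{sec:further}.

\section{Weighted Hom-Shifts and Equilibrium Measures}\label{sec:def}

Fix $d\geq 2$ and a nonzero symmetric matrix $\lambda$ with nonnegative entries. Let $\HH$ be the graph on $\A$ in which $a\sim b$ if and only if $\lambda(a,b)>0$. All measures are probability measures on $X^d_\HH$ or on its restrictions to subsets of $\Z^d$. A measure is \emph{Gibbs} if, for every finite $B\subset\Z^d$, the conditional law on $B$ given the outside is proportional to the product of $\lambda(x_u,x_v)$ over the edges $\{u,v\}$ meeting $B$. Vertex weights $w_a>0$ are included, by replacing $\lambda(a,b)$ with $\lambda(a,b)(w_aw_b)^{1/2d}$.

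Let us look at a few examples.
\begin{enumerate}
\item A positive matrix $\lambda$ is a general isotropic nearest neighbour interaction at positive temperature.
\item The adjacency matrix of $\HH$ gives the hom-shift $X^d_\HH$ with uniform weights.
\item The \emph{hard-core model} with activity $\zeta>0$ has $\A=\{0,1\}$, forbids adjacent $1$'s, and gives each $1$ the weight $\zeta$. For $\zeta=1$ it is the hard square shift.
\end{enumerate}

The \emph{pressure} $p(\mu)$ of a periodic measure is its entropy per site plus the mean of $\sum\log\lambda(x_u,x_v)$ per site. Let $P$ be the maximum of $p$. An \emph{equilibrium measure} is a periodic measure with $p(\mu)=P$. In Example (2) these are the periodic measures of maximal entropy. The equilibrium measures form a convex set which is invariant under the automorphisms of $\Z^d$.

We use the theorem of Dobrushin, Lanford and Ruelle \cite[Theorem 4.2]{Rue}, applied to a finite index subgroup: \emph{every equilibrium measure is Gibbs, and if some symbol is adjacent to all symbols then every periodic Gibbs measure is an equilibrium measure.} So in Theorem \ref{thm:main} the two classes coincide.

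For an automorphism $g$ of $\Z^d$ and a function $f$, put $(gf)(x)=f(x\circ g)$. Define $g\mu$ by $(g\mu)(gf)=\mu(f)$. Translation by $v$ is denoted by $\tau_v$, and $v$ is \emph{even} if its coordinate sum is even. A function is \emph{local} if it depends on finitely many sites.

A \emph{root} is a vector $\alpha=\pm e_i$ or $\alpha=\pm e_i\pm e_j$ with $i\neq j$. We write
\[
\check\alpha=\frac{2\alpha}{\langle\alpha,\alpha\rangle},\qquad L_k=\{z\in\Z^d:\langle z,\alpha\rangle=k\},\qquad r_k(z)=z-(\langle z,\alpha\rangle-k)\check\alpha .
\]
The \emph{layers} $L_k$ are the mirrors perpendicular to $\alpha$. Every edge lies in a layer or joins two consecutive layers. The reflection $r_k$ is an automorphism of $\Z^d$ which fixes $L_k$ pointwise, and $r_1r_0=\tau_{\check\alpha}$ takes $L_k$ to $L_{k+2}$. The vectors $\check\alpha$ generate the even translations. The reflections in all the mirrors generate the parity-preserving automorphisms.

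We denote by $Y_k$ the configuration on $L_k$, and use $Y_{[a,b]}$, $Y_{\leq k}$ and $Y_{\geq k}$ similarly. The law of $Y_{[a,b]}$ under $\mu$ is $\mu_{[a,b]}$.

\section{Gluing Slabs}\label{sec:slabs}

Fix a root $\alpha$. For $a<b$, a \emph{slab law} on $[a,b]$ is a law for $Y_{[a,b]}$ which is invariant under a finite index subgroup of $L_0\cong\Z^{d-1}$. We write $h(\cdot)$ for the entropy of such a process per site of $L_0$, and $h(\cdot\mid\G)$ for its entropy relative to an invariant $\sigma$-algebra $\G$. Conditioning on a process means conditioning on the whole $\sigma$-algebra it generates. We use the standard facts that $h$ is affine in the law, decreases under conditioning, and satisfies the chain rule \cite{WZ}.

Let $e(\rho)$ be the mean of $\sum\log\lambda(x_u,x_v)$ over the edges of the slab, per site of $L_0$, where edges inside $L_a$ or $L_b$ count for one half. The \emph{deficiency} of a slab law $\rho$ is
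\[
\delta(\rho)=(b-a)P-e(\rho)-h(Y_{[a,b]})+\tfrac12h(Y_a)+\tfrac12h(Y_b).
\]
It is affine in $\rho$, and unchanged by translations and by the reflections $r_k$. If $\rho$ is a slab law on $[a,c]$ and $a<b<c$, then the chain rule gives
\begin{equation}\label{eq:add}
\delta(\rho)=\delta(\rho_{[a,b]})+\delta(\rho_{[b,c]})+\Big(h(Y_{[b,c]}\mid Y_b)-h(Y_{[b,c]}\mid Y_{[a,b]})\Big),
\end{equation}
and the bracket is nonnegative. For a periodic measure $\mu$,
\begin{equation}\label{eq:limit}
P-p(\mu)=\lim_{b-a\to\infty}\frac{\delta(\mu_{[a,b]})}{b-a}.
\end{equation}

If slab laws on $[a,b]$ and $[b,c]$ have the same marginal on $L_b$, their \emph{gluing} is the joint law under which the two slabs are conditionally independent given $Y_b$. For a gluing the bracket in \eqref{eq:add} vanishes. A slab law is \emph{optimal} if its deficiency is zero.

\begin{prop}\label{prop:slab}
\begin{enumerate}
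\item The deficiency is nonnegative, and every optimal slab law is a marginal of an equilibrium measure.
\item A periodic measure is an equilibrium measure if and only if all its slab marginals are optimal.
\item Gluings and restrictions of optimal slab laws are optimal.
\item For an equilibrium measure and $a\leq b\leq c$,
\[
h(Y_{[b,c]}\mid Y_{[a,b]})=h(Y_{[b,c]}\mid Y_b)\quad\text{and}\quad h(Y_{[a,b]}\mid Y_{[b,c]})=h(Y_{[a,b]}\mid Y_b).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\rho$ be a slab law on $[a,b]$. Glue it to its mirror images in $L_a$ and $L_b$, and continue indefinitely in both directions. The result is a periodic measure $\nu$. By \eqref{eq:add} and \eqref{eq:limit}, $P-p(\nu)=\delta(\rho)/(b-a)$. This proves (1), and (3) now follows from \eqref{eq:add}.

Let $\mu$ be an equilibrium measure. A thick slab contains a number proportional to its thickness of disjoint translates of $[a,b]$ by periods of $\mu$. By \eqref{eq:add}, each contributes $\delta(\mu_{[a,b]})$ to its deficiency. So \eqref{eq:limit} forces $\delta(\mu_{[a,b]})=0$. The converse in (2) is immediate from \eqref{eq:limit}. Finally, the bracket in \eqref{eq:add} vanishes for $\mu$. This is the first identity in (4), and the second is the same statement for $-\alpha$.
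\end{proof}

\section{Rigid and Transparent Functions}\label{sec:rigid}

Let $f$ be a local function. We say that $f$ is \emph{determined} at a mirror if any two equilibrium measures with the same marginal on that mirror give $f$ the same expectation. We say that $f$ is \emph{rigid} if $\mu(\tau_vf)=\mu(f)$ for all equilibrium measures $\mu$ and all even $v$. Rigid functions form a vector space which is invariant under the automorphisms of $\Z^d$.

\begin{lemma}\label{lem:rigid}
A rigid function is determined at every mirror. Conversely, a local function which is determined at two consecutive parallel mirrors is rigid.
\end{lemma}

\begin{proof}
Let $f$ be rigid, and let $\mu,\mu'$ be equilibrium measures which agree on $L_0$. For large $R$, one even translate $f_-$ of $f$ depends only on $Y_{[-R,0]}$, and another one $f_+$ depends only on $Y_{[0,R]}$. Extend the gluing of $\mu_{[-R,0]}$ and $\mu'_{[0,R]}$ to an equilibrium measure $\nu$. Then
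\[
\mu(f)=\mu(f_-)=\nu(f_-)=\nu(f_+)=\mu'(f_+)=\mu'(f).
\]

For the converse, let $K$ be the set of automorphisms $g$ such that $\mu(gf)=\mu(f)$ for all equilibrium measures $\mu$. It is a group, since automorphisms permute the equilibrium measures. Suppose that $f$ is determined at the layers $L_0$ and $L_1$ of a root $\alpha$. The measures $\mu$ and $r_k\mu$ agree on $L_k$. Hence $K$ contains $r_0$, $r_1$ and $\tau_{\check\alpha}$.

We claim that if $\tau_{\check\alpha}\in K$ and $\beta$ is a root with $\langle\alpha,\beta\rangle>0$, then $\tau_{\check\beta}\in K$. From now on layers and reflections refer to $\beta$. Choose $R$ so that $f$ depends on $Y_{[-R,R]}$. Then choose $N$ and $R'>R$ so that $\tau_{N\check\alpha}f$ depends on $Y_{[R+2,R'+2]}$. Given an equilibrium measure $\mu$, consider the three optimal laws
\[
\mu_{[-R,R+1]},\qquad r_{R+1}\,\mu_{[R,R+1]},\qquad \tau_{\check\beta}\,\mu_{[R,R']}.
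\]
They live on consecutive slabs. They agree on the common layers, because $r_{R+1}$ and $\tau_{\check\beta}$ coincide on $L_R$. Glue them, and extend the result to an equilibrium measure $\nu$. Using $\tau_{\check\alpha}\in K$ twice, we get
\[
\mu(f)=\nu(f)=\nu(\tau_{N\check\alpha}f)=\mu(\tau_{-\check\beta}\tau_{N\check\alpha}f)=\mu(\tau_{-\check\beta}f).
\]
This proves the claim. Since $d\geq2$, any two roots are joined by a chain in which consecutive roots are not orthogonal. So $K$ contains all even translations.
\end{proof}

Let $G$ be a local function of $Y_{\geq0}$. We call $G$ \emph{transparent} at $L_0$ if the following two conditions hold.
\begin{itemize}
\item For every equilibrium measure $\mu$, the conditional expectation $\E_\mu[G\mid Y_{\leq0}]$ is almost surely a function $\widehat G$ of $Y_0$.
\item As an element of $L^2(\pi)$, the function $\widehat G$ depends only on the law $\pi$ of $Y_0$.
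\end{itemize}
The same definition applies to every mirror and to each of its sides. If $G$ is transparent at $L_0$, then so is $r_0G$.

\begin{lemma}\label{lem:product}
Let $G$ and $G'$ be transparent at $L_0$, on opposite sides, and let $\psi$ be a local function of $Y_0$. Then $\psi GG'$ is determined at $L_0$.
\end{lemma}

\begin{proof}
Conditioning on one side and then on the other gives $\mu(\psi GG')=\pi(\psi\widehat G\widehat{G'})$.
\end{proof}

A local function is \emph{$\alpha$-transparent} if it is transparent at every layer of $\alpha$ which has all the sites of the function strictly on one side. The second part of the next lemma is the main tool of the paper. It obtains information at short distances from information at long distances.

\begin{lemma}\label{lem:criteria}
Let $G$ be a local function.
\begin{enumerate}
\item If $G$ depends on $Y_{\geq0}$ and $G\cdot r_0G$ is determined at $L_0$, then $G$ is transparent at $L_0$.
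\item If $G\cdot r_kG$ is rigid whenever $|k|$ is large enough, then $G$ is $\alpha$-transparent.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), choose $R\geq1$ so that $G$ depends on $Y_{[0,R]}$. In (2), after a translation and a change of the sign of $\alpha$, it is enough to prove transparency at $L_0$ when $G$ depends on $Y_{[1,R]}$. Let $\mu$ be an equilibrium measure, let $\pi$ be the law of $Y_0$, and fix $s\geq0$. Put $U=Y_{[-s,0]}$, $V=Y_{[1,R]}$ and $t=\check\alpha$.

\smallskip\noindent\textbf{A zigzag slab.} Fix $j\geq0$. Let
\[
V_0,\,U_0,\,V_1,\,U_1,\,\dots,\,U_j,\,V_{j+1}
\]
be the Markov chain in which each $(U_i,V_i)$ and each $(U_i,V_{i+1})$ has the law of $(U,V)$. We build a configuration on the layers $[-R,2j+R]$ as follows.
\begin{itemize}
\item On $[-R,-1]$ place the image of $V_0$ under $r_0$.
\item On $L_{2i}$, for $0\leq i\leq j$, place layer $0$ of $U_i$, translated by $it$.
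\item On $L_{2i+1}$, for $0\leq i<j$, place layer $1$ of $V_{i+1}$, translated by $it$.
\item On $[2j+1,2j+R]$ place $V_{j+1}$, translated by $jt$.
\end{itemize}
Let $\rho_j$ be its law. Its restrictions to $[-R,0]$, $[2i,2i+1]$, $[2i+1,2i+2]$ and $[2j,2j+R]$ are, respectively,
\[
r_0\mu_{[0,R]},\qquad \tau_{it}\mu_{[0,1]},\qquad r_{i+1}\mu_{[0,1]},\qquad \tau_{jt}\mu_{[0,R]} .
\]
Reveal these pieces in order. The entropy of each new piece, given the earlier ones, is at least its entropy given the preceding state of the chain. Therefore the entropy of $\rho_j$ is at least
\[
h(Y_{[0,R]})+j\,h(Y_1\mid U)+j\,h(Y_0\mid V)+h(V\mid U).
\]
By Proposition \ref{prop:slab}(4) we may replace $U$ by $Y_0$, and $V$ by $Y_1$, in the conditions. The bound then becomes the entropy of the gluing of the same pieces, which is optimal. The other terms in the deficiency are the same for the two laws. Hence $\rho_j$ is optimal, and extends to an equilibrium measure with marginal $\pi$ on $L_0$.

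\smallskip\noindent\textbf{The norm of the conditional expectation.} We claim that $\|\E_\mu[G\mid U]\|_2^2$ depends only on $\pi$, and in particular not on $s$. In case (1) this number is $\rho_0(G\cdot r_0G)$, and the claim is the hypothesis.

In case (2), consider the operator $Q=\E_\mu[\E_\mu[\,\cdot\mid U]\mid V]$ on the square integrable functions of $V$. It is self-adjoint, with spectrum in $[0,1]$. We have
\[
\|\E_\mu[G\mid U]\|_2^2=\langle G,QG\rangle,\qquad \langle G,Q^{j+1}G\rangle=\rho_j(r_0G\cdot\tau_{jt}G).
\]
The function $r_0G\cdot\tau_{jt}G$ is a translate of $G\cdot r_{-j}G$. So it is rigid for all $j\geq j_0$, where $j_0$ depends only on $G$. By Lemma \ref{lem:rigid}, $\langle G,Q^{j+1}G\rangle$ depends only on $\pi$ for these $j$. By the Stone--Weierstrass theorem, the function $y$ on $[0,1]$ is a uniform limit of linear combinations of the powers $y^{j+1}$, $j\geq j_0$. The claim follows.

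\smallskip\noindent\textbf{Conclusion.} The norm does not depend on $s$, so $\E_\mu[G\mid Y_{[-s,0]}]=\E_\mu[G\mid Y_0]$ for all $s$. Letting $s\to\infty$ gives the first condition for transparency. Let $\mu'$ be another equilibrium measure with marginal $\pi$. Apply the claim to $\mu$, $\mu'$ and $(\mu+\mu')/2$. The functions $\E_\mu[G\mid Y_0]$, $\E_{\mu'}[G\mid Y_0]$ and their average have the same norm in $L^2(\pi)$. Hence they are equal.
\end{proof}

\section{Positive Weights}\label{sec:positive}

Throughout this section all entries of $\lambda$ are positive. We will prove the following result.

\begin{prop}\label{prop:allrigid}
Every local function is rigid.
\end{prop}

By Lemma \ref{lem:rigid}, this implies Part (1) of Theorem \ref{thm:main} for positive weights.

To \emph{cut} an edge $\{u,v\}$ with labels $a,b\in\A$ is to form the function
\[
\frac{\lambda(a,x_u)\,\lambda(b,x_v)}{\lambda(x_u,x_v)}.
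\]
Multiplying by it removes the edge, and gives $u$ and $v$ new neighbours carrying the symbols $a$ and $b$. A \emph{monomial} is a product of such functions over a finite, possibly empty, set of distinct edges. A \emph{submonomial} is the product of some of its factors. An \emph{$i$-face} is the set of all edges between $\{z_i=k\}$ and $\{z_i=k+1\}$, for some $k$.

\begin{lemma}\label{lem:face}
Let $\alpha=\pm e_i$. Let $G$ be a local function of $Y_{\geq1}$ which is transparent at $L_0$, and let $F$ be a monomial whose edges join $L_0$ to $L_1$. Then $FG$ is transparent at $L_0$.
\end{lemma}

\begin{proof}
For some finite $S\subset L_0$ and $a,b\in\A^S$,
\[
F=\prod_{u\in S}\frac{\lambda(a_u,x_u)\,\lambda(b_u,x_{u+\alpha})}{\lambda(x_u,x_{u+\alpha})}.
\]
Let $\mu$ be an equilibrium measure, and condition on the configuration outside $S$. The probability that $x_S=s$ is
\[
\frac{D(s)}{Z}\prod_{u\in S}\lambda(s_u,x_{u+\alpha})\,\lambda(s_u,x_{u-\alpha}).
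\]
Here $Z$ is the normalisation, and $D(s)>0$ is the weight of the edges inside $L_0$ which meet $S$. Multiply by $F\cdot r_0F$ and sum over $s$. We find that $F\cdot r_0F$ has the same conditional expectation as
\[
\psi=\mathbf 1\{x_S=b\}\sum_{s\in\A^S}\frac{D(s)}{D(b)}\prod_{u\in S}\lambda(a_u,s_u)^2,
\]
which is a local function of $Y_0$. Since $G\cdot r_0G$ does not depend on $x_S$,
\[
\mu\big(FG\cdot r_0(FG)\big)=\mu(\psi\, G\cdot r_0G).
\]
By Lemma \ref{lem:product}, $FG\cdot r_0(FG)$ is determined at $L_0$. Now apply Lemma \ref{lem:criteria}(1).
\end{proof}

Thus a face can be absorbed into either of the two mirrors next to it. Reaching two consecutive mirrors is exactly what Lemma \ref{lem:rigid} requires.

\begin{lemma}\label{lem:cut}
Let $\alpha=e_i$ and $k\in\Z$. Write a monomial as $M=M_-FM_+$, where the edges of $M_-$ lie in the layers up to $k$, those of $M_+$ lie in the layers from $k+1$ on, and those of $F$ join $L_k$ to $L_{k+1}$. If all submonomials of $M_-$ and of $M_+$ are $e_i$-transparent, then $M$ is rigid.
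\end{lemma}

\begin{proof}
By Lemma \ref{lem:face}, $FM_+$ is transparent at $L_k$. Write $M_-=\psi F'M'$, where the edges of $\psi$ lie in $L_k$, those of $F'$ join $L_k$ to $L_{k-1}$, and those of $M'$ lie in the layers up to $k-1$. By Lemma \ref{lem:face} again, $F'M'$ is transparent at $L_k$. By Lemma \ref{lem:product}, $M$ is determined at $L_k$. Symmetrically, it is determined at $L_{k+1}$. So it is rigid by Lemma \ref{lem:rigid}.
\end{proof}

Fix $R\geq1$ and the cube $C=[-R,R]^d$. Let $E_i$ be the union of the two $i$-faces which contain edges leaving $C$. For $0\leq n<d$, let $\W_n$ be the set of monomials whose edges lie in $E_1\cup\dots\cup E_n$. For $i>n$, let $\M_{n,i}$ be the set of products $WF$, where $W\in\W_n$ and $F$ is a monomial in a single, arbitrary, $i$-face. These sets are closed under taking submonomials. Further, $\W_n$ is preserved by every reflection which acts only on the coordinates $n+1,\dots,d$.

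\begin{lemma}\label{lem:box}
For $0\leq n<d$ and $i>n$, all members of $\W_n$ and of $\M_{n,i}$ are rigid.
\end{lemma}

\begin{proof}
We argue by induction on $n$. The set $\W_0$ contains only the constant $1$. Suppose that the members of $\W_n$ are rigid. Below, a \emph{far} mirror for a monomial $M$ is one at a sufficiently large distance from its edges. If $r$ is the reflection in a far mirror, then $M\cdot rM$ is again a monomial.

\smallskip\noindent\textbf{Step 1: one face.} Let $i>n$ and $W\in\W_n$. For a far mirror perpendicular to $e_i$ we have $W\cdot rW\in\W_n$. By Lemma \ref{lem:criteria}(2), $W$ is $e_i$-transparent. By Lemma \ref{lem:cut}, the members of $\M_{n,i}$ are rigid.

\smallskip
If $n=d-1$ we are done. Otherwise put $i=n+1$ and $j=n+2$. It remains to prove that the members of $\W_{n+1}$ are rigid.

\smallskip\noindent\textbf{Step 2: two crossing faces.} Let $M\in\M_{n,i}$. A reflection in a mirror perpendicular to $e_j$ preserves each $i$-face. So $M\cdot rM\in\M_{n,i}$ for such a far mirror, and $M$ is $e_j$-transparent by Step 1 and Lemma \ref{lem:criteria}(2). Now apply Lemma \ref{lem:cut} in the direction $e_j$. It shows that $WF_iF_j$ is rigid whenever $W\in\W_n$, $F_i$ is a monomial in one $i$-face, and $F_j$ is a monomial in one $j$-face.

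\smallskip\noindent\textbf{Step 3: diagonal mirrors.} Let $M\in\M_{n,i}$. A reflection in a mirror perpendicular to $e_i+e_j$ preserves $\W_n$ and takes $i$-faces to $j$-faces. So for such a far mirror, $M\cdot rM$ is rigid by Step 2. By Lemma \ref{lem:criteria}(2), $M$ is $(e_i+e_j)$-transparent.

\smallskip\noindent\textbf{Step 4: two distant parallel faces.} Let $M\in\M_{n,i}$, and let $r$ be the reflection in a far mirror perpendicular to $e_i$. Then $rM\in\M_{n,i}$ as well. There are two consecutive mirrors perpendicular to $e_i+e_j$, each of which strictly separates $M$ from $rM$. By Step 3 and Lemma \ref{lem:product}, $M\cdot rM$ is determined at both. So it is rigid by Lemma \ref{lem:rigid}. By Lemma \ref{lem:criteria}(2), $M$ is $e_i$-transparent.

\smallskip\noindent\textbf{Step 5: the induction step.} Split a member of $\W_{n+1}$ as $M_-FM_+$ along one of the two faces in $E_i$. Then $M_-$ and $M_+$ belong to $\M_{n,i}$. By Step 4 and Lemma \ref{lem:cut}, the monomial is rigid.
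\end{proof}

The edges of a member of $\M_{d-1,d}$ can cover the sides and the top of a box, but not its bottom. The next lemma shows that this is enough.

\begin{lemma}\label{lem:open}
Let $f$ be a function of the sites in $B=[-R,R]^{d-1}\times[0,R]$. There is a linear combination $f'$ of members of $\M_{d-1,d}$ such that $\mu(f)=\mu(f')$ for every Gibbs measure $\mu$.
\end{lemma}

\begin{proof}
Take $\alpha=e_d$ and $S=B\cap L_0$. Let $\Gamma$ be the set of edges from $B$ to the complement of $C$. For $\gamma\in\Gamma$, let $\gamma^-\in B$ and $\gamma^+\notin C$ be its ends. Write $\Gamma=\Gamma_0\sqcup\Gamma_1$, where $\Gamma_0$ consists of the edges with $\gamma^-\in S$. Fix a symbol $o$. For $a\in\A^{\Gamma}$ and $b\in\A^{\Gamma_1}$, with $b$ extended by $o$ on $\Gamma_0$, put
\[
M_{a,b}=\prod_{\gamma\in\Gamma}\frac{\lambda(a_\gamma,x_{\gamma^+})\,\lambda(b_\gamma,x_{\gamma^-})}{\lambda(x_{\gamma^-},x_{\gamma^+})}\ \in\ \M_{d-1,d}.
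\]
We define three kinds of functions of $s\in\A^S$.
\begin{itemize}
\item $D(s)>0$ is the weight of the edges inside $S$, times $\prod_{\gamma\in\Gamma_0}\lambda(o,s_{\gamma^-})$.
\item $Z_b(s)$ is the sum, over the configurations $x$ on $B$ with $x_S=s$, of the weight of the edges of $B$ which meet $B\setminus S$, times $\prod_{\gamma\in\Gamma_1}\lambda(b_\gamma,x_{\gamma^-})$.
\item $\varphi_a(s)$ is the sum of $f(x)$ times the weight of all the edges of $B$, over the configurations $x$ on $B$ with $x_S=s$ and $x_{\gamma^-}=a_\gamma$ for all $\gamma\in\Gamma$.
\end{itemize}
Condition on the configuration $\eta$ outside $C$, and let $Z(\eta)$ be the partition function of $C$. The region $C\setminus B$ is the mirror image of $B\setminus S$. So summing over it produces the factor $Z_{b(\eta)}(s)$, where $b(\eta)_\gamma=\eta_{r_0(\gamma^+)}$. With $\ell_a(\eta)=\prod_{\gamma\in\Gamma}\lambda(a_\gamma,\eta_{\gamma^+})$, we obtain
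\begin{align*}
Z(\eta)\,\E[f\mid\eta]&=\sum_a\ell_a(\eta)\sum_s\varphi_a(s)\,Z_{b(\eta)}(s),\\
Z(\eta)\,\E[M_{a,b}\mid\eta]&=\ell_a(\eta)\sum_sD(s)\,Z_b(s)\,Z_{b(\eta)}(s).
\end{align*}
Give the functions on $\A^S$ the inner product $\sum_sD(s)u(s)v(s)$. Let $\sum_bc_{a,b}Z_b$ be the orthogonal projection of $\varphi_a/D$ onto the span of all the $Z_b$. Since $Z_{b(\eta)}$ lies in this span, the function $f'=\sum_{a,b}c_{a,b}M_{a,b}$ satisfies $\E[f'\mid\eta]=\E[f\mid\eta]$ for every $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:allrigid}]
After a translation, a given local function $f$ depends on the sites in $B$, for some $R$. The function $f'$ of Lemma \ref{lem:open} is rigid by Lemma \ref{lem:box}. Equilibrium measures and their translates are Gibbs, so $f$ is rigid too.
\end{proof}

\section{Symmetry, the Markov Property and Mixing}\label{sec:markov}

We again allow $\lambda$ to have zero entries. Consider the following condition.
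\begin{equation}\tag{D}\label{eq:D}
\text{Two equilibrium measures which agree on a mirror are equal.}
\end{equation}
It is enough to check \eqref{eq:D} for the mirror $\{z_d=0\}$. Indeed, every local function is then determined at $\{z_d=0\}$ and at $\{z_d=1\}$, and Lemma \ref{lem:rigid} applies.

\begin{prop}\label{prop:consequences}
If \eqref{eq:D} holds, then every equilibrium measure $\mu$ satisfies Parts (2), (3) and (4) of Theorem \ref{thm:main}.
\end{prop}

\begin{proof}[Proof of Parts (2) and (3)]
The measures $\mu$ and $r_k\mu$ agree on $L_k$, so they are equal. The reflections generate the parity-preserving automorphisms, and (2) follows.

The gluing of $\mu_{[-R,0]}$ and $\mu_{[0,R]}$ extends to an equilibrium measure which agrees with $\mu$ on $L_0$. By \eqref{eq:D} this gluing is $\mu_{[-R,R]}$. As $R$ is arbitrary, $Y_{\leq0}$ and $Y_{\geq0}$ are conditionally independent given $Y_0$. For a bounded real function $f$ of $Y_{\geq0}$ we get
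\begin{equation}\label{eq:RP}
\mu(f\cdot r_0f)=\|\E[f\mid Y_0]\|_2^2\geq0 ,
\end{equation}
which is reflection positivity.
\end{proof}

\begin{proof}[Proof of Part (4)]
Let $\T$ be the tail $\sigma$-algebra and take $\alpha=e_i$. For $k<l$ put
\[
a(k,l)=h(Y_{[k,l]}\mid Y_k)-h(Y_{[k,l]}\mid Y_k,\T)\geq0.
\]
We first show that $a(k,l)=0$. By the chain rule and Part (3),
\[
a(k,m)\geq a(k,l)+a(l,m)\qquad\text{for }k<l<m.
\]
By Part (2), $a(k+2,l+2)=a(k,l)$. So it suffices to show that $a$ is bounded. Let $B$ be the box formed by the layers $[k+1,l]$ over a large cube $F\subset L_0$. Its outer boundary $\partial B$ has $(2+o(1))|F|$ sites. Since $\mu$ is Gibbs, the Shannon entropies satisfy
\[
H(x_B\mid Y_k,\T)\geq H(x_B\mid x_{B^c})=H(x_B\mid x_{\partial B})\geq H(x_B)-|\partial B|\log|\A|.
\]
Dividing by $|F|$ and letting $F$ grow gives $a(k,l)\leq2\log|\A|$, as required.

Let $\G$ be generated by $Y_0$ and $\T$. Take two copies of $Y_{[0,R]}$ which are conditionally independent given $\G$, and reflect one of them in $L_0$. We obtain a slab law $\rho$ on $[-R,R]$ whose entropy is at least
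\[
h(Y_0)+2h(Y_{[0,R]}\mid\G)=h(Y_0)+2h(Y_{[0,R]}\mid Y_0).
\]
The right side is the entropy of the gluing of $r_0\mu_{[0,R]}$ and $\mu_{[0,R]}$. So $\rho$ is optimal, and $\rho=\mu_{[-R,R]}$ by \eqref{eq:D}. For a bounded function $f$ of $Y_{[0,R]}$ we have $\rho(f\cdot r_0f)=\|\E[f\mid\G]\|_2^2$. Comparison with \eqref{eq:RP} gives $\E[f\mid\G]=\E[f\mid Y_0]$.

Let $g$ be a bounded tail function. The last identity shows that $\E[g\mid Y_{\geq0}]=\E[g\mid Y_0]$. The same argument applies at each layer, so
\[
\E[g\mid Y_{\geq k}]=\E[g\mid Y_k]\qquad\text{for all }k.
\]
As $k\to-\infty$ the left side converges to $g$. Hence, up to null sets, $g$ is a function of $Y_{\leq m}$ for every $m$. By symmetry it is a function of $Y_{\geq m}$, and so $g=\E[g\mid Y_m]$. Therefore $r_mg=g$ almost surely, for every $m$ and every $i$. In particular $g$ is invariant under $(2\Z)^d$.

If also $g\geq0$ and $\mu(g)=1$, then $g\mu$ is a periodic measure bounded by a multiple of $\mu$. The pressure is affine, so $g\mu$ is an equilibrium measure. By Part (2) it is invariant under even translations, and hence so is $g$.

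Finally, let $\mu$ be shift-invariant and ergodic. The even translations have index two, so $\mu=(\mu_0+\tau_{e_1}\mu_0)/2$ for an equilibrium measure $\mu_0$ which is ergodic under them. By what we have proved, $\mu_0$ has a trivial tail. A Gibbs measure with a trivial tail is extremal \cite[Theorem 7.7]{Geo}.
\end{proof}

This completes the proof of Theorem \ref{thm:main} for positive weights. A trivial tail implies mixing and the K-property \cite{dHS}, so we also obtain the following.

\begin{corollary}\label{cor:chain}
Assume \eqref{eq:D} and let $\mu$ be a shift-invariant equilibrium measure. Then its layers in a coordinate direction form a reversible stationary Markov chain on $\HH^d_{walk}$. If $\mu$ is ergodic, then its one or two ergodic components under the even translations have the K-property.
\end{corollary}

Reversibility follows from the invariance of $\mu$ under $r_0$ and under unit translations.

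\subsection{Why are the hypotheses necessary?}\label{sub:necessary}

\begin{enumerate}
\item \emph{The weights must be the same in all directions.} On $\Z^3$, give the edges in the directions $e_1,e_2$ the weights of a low temperature Ising ferromagnet, and the edges in the direction $e_3$ the weight $1$. The weights are positive and invariant under all coordinate reflections. The horizontal layers do not interact, so each periodic sequence of signs defines a periodic Gibbs measure. The sequence $++--$, averaged over its translates, violates Parts (3) and (4). Without the averaging it violates Parts (1) and (2).
\item \emph{The matrix must be symmetric.} Let $\A=\Z/3\Z$, and favour $x_{z+e_i}=x_z+1$ for every $i$. Subtracting $z_1+\dots+z_d$ from $x_z$ turns this model into the Potts ferromagnet. At low temperature it therefore has Gibbs measures of period three.
\item \emph{The measure must be periodic.} Dobrushin's interface states of the three-dimensional Ising model violate Part (2).
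\end{enumerate}

\section{Hard Constraints}\label{sec:hard}

In this section $\alpha=e_d$. We verify \eqref{eq:D} in two situations where $\lambda$ has zero entries. The first completes the proof of Theorem \ref{thm:main}.

\begin{prop}\label{prop:hardcore}
The hard-core model satisfies \eqref{eq:D} for all $d\geq2$ and $\zeta>0$.
\end{prop}

\begin{proof}
We first show that for any Gibbs measure $\mu$, the law of $Y_{\leq0}$ determines the law of $Y_{\leq1}$. By inclusion and exclusion it is enough to compute $\mu(E,\ x_U=1)$, where $E$ is a local event in $Y_{\leq0}$ and $U\subset L_1$ is a finite independent set. Put $S=U-e_d$. Let $K$ consist of $S$ and its neighbours in $\{z_d\leq0\}$. We may assume that $E=\{x_K=\mathbf 1_I\}\cap E'$, where $I\subset K$ is independent and $E'$ does not involve $K$. If $I$ meets $S$, the probability is zero.

Otherwise every neighbour of $I$ in $L_1$ is adjacent to $U$, and so it is vacant when $x_U=1$. Let $E''$ be the event that $E'$ holds and that the neighbours of $I$ in $\{z_d\leq0\}\setminus K$ are vacant. Using the Gibbs property on $I$, and then on the subsets of $S$, we get
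\begin{align*}
\mu(E,\ x_U=1)&=\zeta^{|I|}\,\mu(E'',\ x_K=0,\ x_U=1)\\
&=\zeta^{|I|}\sum_{V\subset U}(-1)^{|V|}\,\mu(E'',\ x_K=0,\ x_V=0)\\
&=\zeta^{|I|}\sum_{V\subset U}(-\zeta)^{-|V|}\,\mu(E'',\ x_K=\mathbf 1_{V-e_d}).
\end{align*}
The last expression involves only $Y_{\leq0}$. By induction and symmetry, a Gibbs measure is determined by the law of $Y_{\leq0}$, and also by the law of $Y_{\geq0}$.

Now let $\mu,\mu'$ be equilibrium measures which agree on $L_0$. Extend the gluing of $\mu_{[-R,0]}$ and $\mu'_{[0,R]}$ to an equilibrium measure $\nu_R$, and let $\nu$ be a weak limit point as $R\to\infty$. Then $\nu$ is Gibbs. It agrees with $\mu$ on $Y_{\leq0}$ and with $\mu'$ on $Y_{\geq0}$. Hence $\mu=\nu=\mu'$.
\end{proof}

\begin{prop}\label{prop:countable}
If $X^d_\HH$ has at most countably many ergodic measures of maximal entropy, then its adjacency matrix satisfies \eqref{eq:D}.
\end{prop}

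\begin{proof}
Suppose that two distinct equilibrium measures agree on $L_0$. Their marginals $\rho,\rho'$ on some slab $[-R,R]$ differ. Write the Jordan decomposition of their difference as $\rho-\rho'=c(\rho_+-\rho_-)$, with $c>0$. The slab laws $\rho_\pm$ are mutually singular and have the same marginal $\pi$ on $L_0$. They are optimal, because $c\rho_+\leq\rho$, $c\rho_-\leq\rho'$, and the deficiency is affine and nonnegative.

For each sign, glue a mirror image of $(\rho_\pm)_{[-R,0]}$, a translate of $\rho_\pm$, and a mirror image of $(\rho_\pm)_{[0,R]}$. This gives mutually singular optimal laws $\Lambda_\pm$ on $[0,4R]$, both with marginal $\pi$ on each boundary layer. Choose a Borel set $J$ with $\Lambda_+(J)=1$ and $\Lambda_-(J)=0$.

For $q\in[0,1]$, glue a bi-infinite stack of these laws, choosing $\Lambda_+$ with probability $q$ independently at each level. The resulting measure $\nu_q$ is periodic. Its slab marginals are finite mixtures of optimal laws, so it is an equilibrium measure. It gives full measure to the event $E_q$ that the slabs $[4Rn,4R(n+1)]$, $n\geq0$, belong to $J$ with frequency $q$. The average of its translates is a measure of maximal entropy, so some ergodic measure of maximal entropy gives $E_q$ positive mass. The events $E_q$ are disjoint, and one measure can give positive mass to only countably many of them. So there are uncountably many ergodic measures of maximal entropy.
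\end{proof}

By Corollary \ref{cor:chain}, the conjecture of \cite[Subsection 6.6]{CM} and its analogues for $d\geq3$ hold for the hard square shift and for all the hom-shifts in Proposition \ref{prop:countable}.

\section{Further Directions}\label{sec:further}

\subsection{General hard constraints}

Positivity of $\lambda$ enters only in Section \ref{sec:positive}. Its essential use is in Lemma \ref{lem:face}, where we write arbitrary symbols on a finite part of a mirror. With hard constraints the new layer may be forbidden, and then the measure says nothing about it.

\medskip\noindent\textbf{Question:} Does \eqref{eq:D} hold for every hom-shift in dimension $d\geq3$? Does it hold for the proper $q$-colourings of $\Z^3$, for every $q$?

\subsection{The number of phases}

By Proposition \ref{prop:countable}, a negative answer to the next question would give a positive answer to the previous one.

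\medskip\noindent\textbf{Question:} Can a hom-shift have infinitely many ergodic measures of maximal entropy?

\subsection{The Bernoulli property}

Our arguments compare expectations of local functions, and give no control in the $\bar d$-metric.

\medskip\noindent\textbf{Question:} In the setting of Theorem \ref{thm:main}, is every extremal periodic Gibbs measure Bernoulli under the even translations?

\end{document}
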